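\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two repelling random walks on $\Z^d$]{Two Repelling Random Walks on $\Z^d$:\\ Brownian Limits at Every Strength of Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two nearest-neighbor random walks on $\Z^d$, each of which gives weight $k^{-\alpha}$ to a vertex that the other has visited $k-1$ times. The model is due to Benjamini, and Chen asked for its behavior on the lattice. For every $d\ge3$ and every $\alpha>0$ we prove that both walks are almost surely transient and that they rescale to independent Brownian motions. In fact they stay within $n^{1/4+o(1)}$ of two independent simple random walks, and they eventually stop interacting if and only if $d\ge5$. On $\Z$ the value of $\alpha$ matters. The walks cannot split the line into two half-lines when $\alpha<1/2$, and they do so with positive probability for every $\alpha>1/2$ outside an explicit sequence.
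\end{abstract}

\maketitle

\section{Introduction}

A reinforced random walk chooses its steps according to the number of earlier visits to nearby edges or vertices; see the survey \cite{Pem}. Much is known when the model has special structure. For example, the linearly edge-reinforced walk is a mixture of Markov chains, which leads to its recurrence for strong reinforcement \cite{ACK}, and the linearly vertex-reinforced walk on $\Z$ gets stuck on five points \cite{Tar}.

Without such structure, results in higher dimensions usually need a small parameter or a stationary initial state. Elboim and Kozma \cite{EK} proved transience of the once-reinforced walk for $d\ge6$ and small reinforcement. Horv\'ath, T\'oth and Vet\H{o} \cite{HTV} proved diffusive limits for ``true'' self-avoiding walks in $d\ge3$ started from a stationary profile. There is no general principle to appeal to: even bounded monotone changes of conductances, if they depend on the path, can change the type of a walk \cite{ABGK}.

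Several walkers reinforcing the same edges were studied by Kovchegov \cite{Kov} and by Gantert, Michel and Reis \cite{GMR}. Benjamini proposed instead that each walker should avoid the vertices often visited by the others. Chen \cite{Chen} treated two such walkers on a complete graph, with truncated weights $k^{-\alpha}$, and showed that their occupation measures almost separate when $\alpha$ is large. Related models on complete graphs were analyzed in \cite{PPR,PR}. Prado, Coletti and Rosales \cite{PCR} considered two walks on $\Z$ that react to each other's frequencies of left and right steps. These works on repelling walks all reduce the process to a finite-dimensional stochastic approximation.

No such reduction is available on an infinite graph. Chen \cite[Problem 6.1]{Chen} asked how the walks behave on other graphs, and singled out $\Z^d$ with weights $k^{-\alpha}$. We know of no earlier result on this case. In this paper we answer the question for all $d\ge3$ and all $\alpha>0$, and we exhibit a phase transition for $d=1$.

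\section{The model and statement of results}

Let $X$ and $Y$ start at given vertices of $\Z^d$. The letter $W$ stands for either walk, and $\bar W$ for the other one. Set
\[
N^W_n(v)=1+\#\{1\le k\le n: W_k=v\}.
\]
Given the past $\F_n$, the two walks step independently, with
\begin{equation}\label{model}
\PP(W_{n+1}=v\mid\F_n)=\frac{1_{v\sim W_n}\,w_{N^{\bar W}_n(v)}}{\sum_{u\sim W_n}w_{N^{\bar W}_n(u)}},
\end{equation}
where $\sim$ is the nearest-neighbor relation. The main example is $w_k=k^{-\alpha}$. For $d\ge3$ we only assume that, for some $A\ge1$ and $\alpha>0$,
\begin{equation}\label{weights}
w_1=1,\qquad A^{-1}k^{-\alpha}\le w_k\le A\quad(k\ge1).
\end{equation}
Call $n$ a \emph{contact time} if $N^{\bar W}_n(v)>1$ for some $W$ and some $v\sim W_n$. Let $I_n$ be the number of contact times up to $n$.

\begin{notation}
\begin{enumerate}
\item $|\cdot|$ is the Euclidean norm, and $B(z,r)=\{x\in\Z^d:|x-z|\le r\}$.
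\item $c$ and $C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.
\item A quantity is \emph{negligible} in $n$ if it is $O(n^{-k})$ for every $k$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{main}
Let $d\ge3$ and assume \eqref{weights}. The pair $(X,Y)$ can be coupled with two independent simple random walks $S^X,S^Y$ so that, almost surely,
\[
|X_n-S^X_n|+|Y_n-S^Y_n|\le
\begin{cases}
n^{1/4+o(1)},& d=3,\\
n^{o(1)},& d=4,\\
O(1),& d\ge5.
\end{cases}
\]
In particular, both walks are almost surely transient, and $\sqrt{d/n}\,(X_{\lfloor nt\rfloor},Y_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to a pair of independent standard Brownian motions.

Moreover, almost surely, $I_n\le n^{1/2+o(1)}$ if $d=3$ and $I_n\le n^{o(1)}$ if $d=4$. The total number of contact times is almost surely infinite for $d=3,4$ and finite for $d\ge5$.
\end{theorem}

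So in the transient dimensions no value of $\alpha$ changes the scaling limit. The line is different. Say that the walks \emph{split} $\Z$ if one of them is bounded below and the other is bounded above. Set
\[
\alpha_0=\infty,\qquad \alpha_m=\frac1{2\cos(\pi/(2m+1))}\quad(m\ge1).
\]
Then $\alpha_1=1$, $\alpha_2=(\sqrt5-1)/2$, and $\alpha_m$ decreases to $1/2$.

\begin{theorem}\label{line}
Let $d=1$, $w_k=k^{-\alpha}$ and $X_0=Y_0=0$.
\begin{enumerate}
\item If $0<\alpha<1/2$, then almost surely the walks do not split $\Z$.
\item If $\alpha_{m+1}<\alpha<\alpha_m$ for some $m\ge0$, then with positive probability the walks split $\Z$, and the sets of sites visited infinitely often by $X$ and by $Y$ are $[1,\infty)$ and $(-\infty,m]$ respectively.
\end{enumerate}
\end{theorem}

Here is the idea of the proof of Theorem \ref{main}. While the walks are far apart, each sees a fixed reversible environment, and reversibility makes the drifts along the other's trace cancel. There are two obstacles. First, local times of size $k$ of one walk can force on the other local times that are a large power of $k$, so a direct bootstrap fails for large $\alpha$. We show that this amplification occurs only a bounded number of times near each vertex. Second, we have no control of the walks while they are close together. We therefore enclose the whole past in a ball, assume nothing about the motion inside it, and wait until one walk leaves the ball for good.

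The paper is organized as follows. Section \ref{frozen} treats a walk in a fixed environment, and Section \ref{ball} collects estimates for simple random walk outside a ball. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{line} in Section \ref{proofline}. Section \ref{further} lists what remains open. In Sections \ref{frozen}--\ref{proofmain} we assume $d\ge3$.

\section{Random walk in a frozen environment}\label{frozen}

\subsection{The coupling}
An \emph{environment} is a function $a:\Z^d\to(0,\infty)$. The walk $Z$ in $a$ steps from $x$ to $y\sim x$ with probability $p(x,y)=a(y)/\sum_{z\sim x}a(z)$. It is reversible, with conductances $a(x)a(y)$ and measure $\pi(x)=a(x)\sum_{z\sim x}a(z)$.

We generate each step from independent variables $\xi$ and $U$, uniform on the $2d$ unit vectors and on $[0,1]$ respectively. If $a=1$ at all neighbors of the current position, the step is $\xi$. Otherwise it is sampled from $U$ by a fixed rule. The partial sums of the $\xi$'s form the \emph{driving walk}.

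We construct $X$ and $Y$ in the same way from two independent i.i.d.\ sequences $(\xi^W_n,U^W_n)$, using the current weights in \eqref{model}. From now on $\F_n$ is generated by these variables. The driving walks $S^W_n=W_0+\xi^W_1+\dots+\xi^W_n$ are the simple random walks of Theorem \ref{main}.

\subsection{Heat kernel bounds}
We need two classical bounds, with constants that are polynomial in the ellipticity.

\begin{lemma}\label{heat}
There is $\kappa=\kappa(d)$ such that, if $\Lambda\ge2$ and $\Lambda^{-1}\le a\le\Lambda$, then
\begin{align}
p_t(x,y)&\le\Lambda^\kappa(1+t)^{-d/2}\qquad(t\ge0),\label{nash}\\
p_t(x,y)&\le2\Lambda^2e^{-|x-y|^2/(2t)}\qquad(t\ge1).\label{carne}
\end{align}
\end{lemma}

\begin{proof}
The Carne--Varopoulos bound \cite{Car,Var} states that a reversible chain satisfies $p_t(x,y)\le2\sqrt{\pi(y)/\pi(x)}\,e^{-r^2/(2t)}$, where $r$ is the graph distance from $x$ to $y$. This gives \eqref{carne}.

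For \eqref{nash} we follow Nash \cite{Nash}. Apply the inequality $\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_1^{4/d}$ on the coset of $(2\Z)^d$ where $f$ has the largest $\ell^2$ norm. We get
\[
\|f\|_2^{2+4/d}\le C\|f\|_1^{4/d}\sum_{y,i}(f(y+2e_i)-f(y))^2.
\]
Let $f^x_t=p_t(x,\cdot)/\pi$ and $u_t=\sum\pi\,(f^x_t)^2$. We have $\sum\pi f^x_t=1$ and $\pi(y)p_2(y,y+2e_i)\ge\Lambda^{-6}/(2d)$. Hence
\[
u_t-u_{t+1}=\tfrac12\sum_{y,z}\pi(y)p_2(y,z)(f^x_t(y)-f^x_t(z))^2\ge\Lambda^{-C}u_t^{1+2/d}.
\]
By convexity $u_{t+1}^{-2/d}-u_t^{-2/d}\ge\frac2d\Lambda^{-C}$. As $u_0\le\Lambda^2$, we get $u_t\le\Lambda^C(1+t)^{-d/2}$. Now apply Cauchy--Schwarz to $p_{s+t}(x,y)=\pi(y)\sum\pi f^x_sf^y_t$ with $|s-t|\le1$.
\end{proof}

\subsection{Regular paths}
Fix a large integer $n$, and put $L=\log n$ and $\rho=e^{\sqrt L}$. Let $\T$ be a set containing every vertex within distance $1$ of $\{a\ne1\}$. Let $\Lambda_z$ be the least $\Lambda\ge2$ such that $\Lambda^{-1}\le a\le\Lambda$ on $B(z,\rho)$. For $F\subset\Z^d$ define
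\[
\nu_n(F)=1+\sum_{t=0}^n\min\Big\{1,\ (1+t)^{-d/2}\sup_x\#\big(F\cap B(x,L\sqrt t)\big)\Big\}.
\]
Splitting the sum at $t=(\#F)^{2/d}$ shows that
\begin{equation}\label{crude}
\nu_n(F)\le C(1+\#F)^{2/d}.
\end{equation}

\begin{definition}
Let $q\ge1$, $q'=(\kappa+2)q+4$ and $L^{-q}\le a\le L^q$. A path $Z$ of at most $n$ steps, with driving walk $S$, is \emph{$n$-regular} if:
\begin{enumerate}[(F1)]
\item $|Z_t-Z_0|\le L\sqrt t$ for all $t$;
\item it visits each vertex $z$ at most $\Lambda_z^\kappa L^3$ times;
\item it spends time at most $\nu_n(\T)L^{q'}$ in $\T$, and at most $r^2L^{q'}$ in any ball of radius $r\ge1$;
\item $|(Z_t-Z_0)-(S_t-S_0)|\le\nu_n(\T)^{1/2}L^{q'}$ for all $t$.
\end{enumerate}
\end{definition}

It will be important that the exponents in (F2) do not involve $q$.

\begin{lemma}\label{regular}
For fixed $q$, the probability that the first $n$ steps of the walk in $a$ are not $n$-regular is negligible, uniformly in $a$, $\T$ and $Z_0$.
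\end{lemma}

\begin{proof}
Put $\Lambda=L^q$. The walk stays in $B(Z_0,n)$, so all union bounds below have polynomially many terms. Property (F1) follows from \eqref{carne}.

Suppose that the expected time spent in $F$ during $n$ steps is at most $\mu\ge1$ from every starting point. By Markov's inequality and the strong Markov property, this time exceeds $k\lceil2\mu\rceil$ with probability at most $2^{-k}$. So it exceeds $\mu L^2$ with negligible probability. By Lemma \ref{heat} we can take $\mu=2\Lambda^\kappa\nu_n(F)$. Together with \eqref{crude} this gives (F3).

For $t\le\rho$, the value $p_t(z,z)$ depends only on $a$ in $B(z,\rho)$. Therefore
\[
\sum_tp_t(z,z)\le C\Lambda_z^\kappa+C\Lambda^\kappa\rho^{-1/2}\le C\Lambda_z^\kappa
\]
for large $n$. For $F=\{z\}$ we can thus take $\mu=C\Lambda_z^\kappa$, which gives (F2).

For (F4) we use the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}; compare \cite{Pey}. Put $v=\nu_n(\T)L^{\kappa q+3}$. By the above, the time spent in $\T$ exceeds $v$ with negligible probability. Consider a martingale $M$ with $M_0=0$, whose increments are bounded by $C\Lambda^2$ and vanish when $Z_k\notin\T$. Azuma's inequality along the visits to $\T$ shows that
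\begin{equation}\label{azuma}
\PP_y\big(|M_t|>\Lambda^2L\sqrt v,\ \#\{k\le t:Z_k\in\T\}\le v\big)
\end{equation}
is negligible, uniformly in $y$ and $t$.

Let $b(x)=\sum_yp(x,y)(y-x)$. Then $(Z_t-Z_0)-(S_t-S_0)-\sum_{k<t}b(Z_k)$ is such a martingale. It remains to bound $\sum_{k<t}b(Z_k)$. For $x\sim y$ set
\[
g(x,y)=\Big(1-\frac1{a(x)a(y)}\Big)(y-x).
\]
This function is antisymmetric and vanishes for $x\notin\T$. Since $\sum_{y\sim x}(y-x)=0$, we have $\sum_yp(x,y)g(x,y)=b(x)$. For a path $\omega=(\omega_0,\dots,\omega_t)$ let
\[
M(\omega)=\sum_{k<t}\big(g(\omega_k,\omega_{k+1})-b(\omega_k)\big).
\]
Then \eqref{azuma} applies to $M_t=M(Z_0,\dots,Z_t)$. If $\hat\omega$ is the reversed path, antisymmetry gives
\begin{equation}\label{fb}
M(\omega)+M(\hat\omega)=-2\sum_{k<t}b(\omega_k)+b(\omega_0)-b(\omega_t).
\end{equation}
By reversibility, for every set $E$ of paths of length $t$,
\[
\PP_x\big((Z_t,\dots,Z_0)\in E\big)\le\Lambda^4\sum_{y\in B(x,t)}\PP_y\big((Z_0,\dots,Z_t)\in E\big).
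\]
So the event in \eqref{azuma} also has negligible probability for the reversed path. Now \eqref{fb} gives (F4).
\end{proof}

\section{Simple random walk outside a ball}\label{ball}

Let $B=B(0,R)$ and $D(x)=(|x|-R)^+$. Let $h(x)$ be the probability that a simple random walk $S$ started at $x$ never hits $B$. Write $\PP^*_x$ for its law conditioned on this event.

\begin{lemma}\label{srw}
There is $D_0=D_0(d)$ such that the following hold for $R\ge D_0$, $D(x)\ge D_0$, $r\ge1$ and all $y$, with constants depending only on $d$.
\begin{enumerate}[(i)]
\item $h(x)\ge cD(x)/(R+D(x))$ and $h(y)\le C(1+D(y))/(R+D(y))$.
\item $\PP^*_x(D(S_k)\le r\text{ for some }k)\le Cr/D(x)$.
\item $\PP_y(0<D(S_k)<r\text{ for all }k\le n)\le Ce^{-cn/r^2}$.
\item If $r\le R$, each of the events ``$S$ reaches $\{D\ge r\}$ before $B$'' and ``$S$ avoids $B$ for $r^2$ steps'' has $\PP_x$-probability at most $CD(x)/r$.
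\end{enumerate}
\end{lemma}

\begin{proof}
The Green function is $c_d|y|^{2-d}(1+O(|y|^{-2}))$; see \cite[Theorem 4.3.1]{LL}. Optional stopping gives
\[
1-h(y)=(R/|y|)^{d-2}(1+O(1/R))\qquad(|y|>R).
\]
Since $1-(R/|y|)^{d-2}\asymp D(y)/(R+D(y))$, this proves (i).

For (ii) we may assume $r<D(x)$. By the same formula for the radius $R+r$, and by (i), the probability is at most
\[
C\Big(\frac{R+r}{R+D(x)}\Big)^{d-2}\cdot\frac r{R+r}\cdot\frac{R+D(x)}{D(x)}\le\frac{Cr}{D(x)}.
\]

If $D(y)>0$ then $D(y+z)\ge z\cdot y/|y|$. So from $y$ the walk reaches $\{D\ge r\}$ within $Cr^2$ steps with probability at least $c$. Iterating gives (iii).

The first event in (iv) has probability at most $h(x)/\inf_{D\ge r}h$. This is at most $CD(x)/r$ if $r\ge D_0$, and the claim is trivial for smaller $r$. Let $\sigma(n)$ be the probability of avoiding $B$ for $n$ steps. Fix a small $\eps$ and distinguish whether the walk reaches $\{D\ge\eps\sqrt n\}$. By (iii),
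\[
\sigma(2n)\le CD(x)/\sqrt n+\sigma(n)/2\qquad(\eps^{-2}\le n\le R^2).
\]
Since $1/2<1/\sqrt2$, iteration gives $\sigma(n)\le CD(x)/\sqrt n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{The main lemma}
We fix the constants
\[
K=400d,\qquad\gamma=\alpha\kappa+4,\qquad Q=(2\gamma)^K,\qquad q=\alpha(Q+1)+1.
\]
Regularity always refers to this $q$.

\begin{lemma}\label{separation}
Almost surely, for all large $n$,
\[
|X_n-Y_n|\ge n^{0.46},\qquad N^{\bar W}_n(v)\le(\log n)^{Q+1}\quad\text{for both $W$ and all }v\sim W_n.
\]
\end{lemma}

The proof consists of repeated attempts to escape from a ball. We describe one attempt and prove three lemmas about it.

\subsubsection{An attempt}
Let $t_j=j^{12}$. Let $J$ be a large integer depending only on $d,\alpha,A$; all comparisons of powers of $j\ge J$ below hold once $J$ is large. Let $R\ge t_J$ be such that $B(0,R-3)$ contains both starting points, and define $B,D,h$ as in Section \ref{ball}.

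The \emph{attempt at radius $R$} begins when one of the walks first leaves $B(0,R-3)$. This happens almost surely. Otherwise, among the vertices visited infinitely often by some walk, take $v$ with the largest first coordinate. The two weights of $v+e_1$ are eventually constant, and all weights are at most $A$. By the conditional Borel--Cantelli lemma $v+e_1$ is visited infinitely often, a contradiction.

Reset the clock to $0$ at the beginning of the attempt, keeping the counts $N$. Name the walks so that $|X_0|>R-3$. Let $e$ be a unit coordinate vector, with sign, that maximizes $X_0\cdot e$. The \emph{launch} is the event that during the next $t_J$ steps
\begin{itemize}
\item $X$ always steps by $e$;
\item $Y$ steps to a vertex of smaller norm whenever $|Y|>R-1$.
\end{itemize}
Every prescribed step leads to a vertex outside $B(0,R-3)$, where the counts are at most $t_J+2$. So the launch has conditional probability at least $c_J>0$, whatever $R$ and the past are. If it does not occur, the attempt fails at time $t_J$.

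Suppose that it occurs, condition on $\F_{t_J}$, and put $x_0=X_{t_J}$. Each step by $e$ increases $|X|$ by at least $1/\sqrt d$. Therefore
\begin{equation}\label{launch}
J^6\le D(x_0)\le t_J,\qquad Y_{t_J}\in B,\qquad N^X_{t_J}\le2\text{ and }N^Y_{t_J}=1\text{ off }B.
\end{equation}
Also $D(W_t)\le t$, and each walk visits at most $t$ vertices off $B$ by time $t$. Within the attempt, translate the driving walks so that $S^X_{t_J}=x_0$ and $S^Y_{t_J}=0$.

For $j\ge J$, \emph{block $j$} is the time interval $[t_j,t_{j+1}]$. Put $L_j=\log t_{j+1}$ and $\rho_j=e^{\sqrt{L_j}}$. Freeze and truncate the environment of $W$:
\[
a^W_j(z)=w_{\min\{N^{\bar W}_{t_j}(z),\lfloor L_j^Q\rfloor\}}\quad(z\notin B),\qquad a^W_j(z)=1\quad(z\in B).
\]
The associated set $\T$ is the $1$-neighborhood of $\{z\notin B:N^{\bar W}_{t_j}(z)>1\}$. Let
\[
\tau^W_j=\inf\{t\ge t_j:D(W_t)\ge j^{5.7}\}\wedge t_{j+1}.
\]
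Block $j$ is \emph{full} for $W$ if $\tau^W_j=t_j$. The \emph{copy} of $W$ in block $j$ is the walk in $a^W_j$ that starts at time $\tau^W_j$ from the position of $W$, uses the variables $(\xi^W,U^W)$, and stops at time $t_{j+1}$.

The copies are defined whatever the true walks do. By Lemma \ref{regular}, a copy in block $j$ is $t_{j+1}$-regular, or simply \emph{regular}, except with probability negligible in $j$. The block has length of order $j^{11}$, and $\nu_{t_{j+1}}(\T)\le Cj^8$ by \eqref{crude}. So for a regular copy,
\begin{equation}\label{copy}
\begin{gathered}
\text{its displacement is always at most }j^{5.55},\\
\text{and differs from that of the driving walk by at most }j^{4.1}.
\end{gathered}
\end{equation}

Let $z\in\Z^d$ and $\max\{J,j^{0.4}\}\le i<j$. Call block $i$ \emph{$(j,z)$-marked} if one of its two copies
\begin{itemize}
\item visits $B(z,\rho_j^2)$ at least $i^3$ steps after its start, or
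\item starts at time $t_i$ and ends in $B(z,2i^3)$.
\end{itemize}
Put $j^-=j-\lceil j^{0.9}\rceil$, and consider the following conditions at an index $j\ge J$.
\begin{enumerate}[(E1)]
\item If $j>J$, both copies in block $j-1$ are regular.
\item For every $z\in B(x_0,j^{13})$, fewer than $K/2$ blocks are $(j,z)$-marked.
\item $S^X$ avoids $B$ during $[t_J,t_j]$, and $D(S^X_{t_j})\ge2j^{5.98}$.
\item $|S^Y_{t_j}-S^Y_{t_i}|\le j^{5.96}$ whenever $\max\{J,j^-\}\le i\le j$.
\item If $j^-\ge J$, then $|Y_{t_{j^-}}+S^Y_{t_j}-S^Y_{t_{j^-}}-S^X_{t_j}|\ge2j^{5.6}$.
\end{enumerate}
Let $\Omega_j\in\F_{t_j}$ be the event that they hold at all of $J,\dots,j$. By \eqref{launch}, $\Omega_J$ always occurs. The attempt \emph{fails} at the first time $t_j$ for which $\Omega_j$ does not occur. If there is no such time, it \emph{succeeds}.

\subsubsection{The walks during an attempt}
The next lemma is deterministic. Put
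\[
O_j=\{z\in B(x_0,j^{13}):D(z)\ge j^{5.9}\}.
\]

\begin{lemma}\label{induction}
On $\Omega_j$ the following hold.
\begin{enumerate}[(a)]
\item In each block $i<j$, each walk $W$ agrees with its copy from time $\tau^W_i$ on.
\item $|X_{t_j}-S^X_{t_j}|\le j^{5.1}$ and $D(X_{t_j})\ge j^{5.98}$. In particular, block $j$ is full for $X$.
\item $|X_{t_j}-Y_{t_j}|\ge j^{5.6}$.
\item $N^X_{t_j},N^Y_{t_j}\le L_j^Q$ on $O_j$, and $N^X_{t_j}\le L_j^Q$ everywhere off $B$.
\item If both copies in block $j$ are regular, then (a) also holds for $i=j$, and $|X_s-Y_t|\ge j^{5.6}/2$ for all $s,t$ in block $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Part (a) follows from (e) at the earlier indices. With \eqref{copy} it has two consequences. First, for $i<j$,
\begin{equation}\label{notfull}
\text{if block $i$ is not full for $W$, then $D(W_t)\le2j^{5.7}$ throughout block $i$.}
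\end{equation}
Second, over consecutive full blocks before $j$, the increments of $W$ and $S^W$ differ by at most $\sum_{i<j}i^{4.1}\le j^{5.1}$. All earlier blocks are full for $X$, so this and (E3) give (b).

\smallskip
\emph{Proof of (c).} Suppose that (c) fails. Then $D(Y_{t_j})\ge j^{5.98}/2$, and so $j>J$. We show by downward induction that the blocks $i=j-1,\dots,\max\{J,j^-\}$ are full for $Y$. If $i+1,\dots,j-1$ are full, then $|Y_{t_j}-Y_{t_{i+1}}|\le j^{5.96}+j^{5.1}$ by (E4). Hence $D(Y_{t_{i+1}})>2j^{5.7}$, and block $i$ is full by \eqref{notfull}.

Block $J$ is not full for $Y$, so $j^->J$. Thus $Y_{t_j}$ is within $j^{5.1}$ of $Y_{t_{j^-}}+S^Y_{t_j}-S^Y_{t_{j^-}}$. By (E5) and (b), $|X_{t_j}-Y_{t_j}|\ge2j^{5.6}-2j^{5.1}\ge j^{5.6}$, a contradiction.

\smallskip
\emph{Proof of (d).} Let $z\in O_j$ and $\Gamma=B(z,\rho_j^2)$. Suppose that $W$ visits $\Gamma$ in a block $i<j$. Then $t_{i+1}\ge j^{5.9}/2$, so $i-1\ge j^{0.4}$. By \eqref{notfull} block $i$ is full for $W$. If the visit occurs at least $i^3$ steps after $t_i$, then block $i$ is $(j,z)$-marked. Otherwise
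\[
|W_{t_i}-z|\le i^3+\rho_j^2\le2(i-1)^3.
\]
In that case either $i=J$, or block $i-1$ is full by \eqref{notfull} and hence marked. By (E2), the walks therefore visit $\Gamma$ in at most $K$ blocks before $j$. Call these $i_1<\dots<i_k$.

For $1\le r\le k$, let $m_r$ be the largest count of either walk on $B(z,(K-r)\rho_j)\subset\Gamma$ at the end of block $i_r$. Put $m_0=2$; by \eqref{launch} this bounds the counts on $\Gamma$ before block $i_1$. If $z'\in B(z,(K-r)\rho_j)$, then both frozen environments of block $i_r$ satisfy $\Lambda_{z'}\le2Am_{r-1}^\alpha$. Every visit to $\Gamma$ in that block is made by a copy. So (F2) gives
\[
m_r\le m_{r-1}+(2Am_{r-1}^\alpha)^\kappa L_j^3\le(m_{r-1}L_j)^\gamma.
\]
By induction $m_r\le L_j^{(2\gamma)^r}$. Both counts at $z$ at time $t_j$ are at most $m_k\le L_j^Q$.

Now let $z\notin B$ be visited by $X$ during $(t_J,t_j]$, for the last time in $(t_i,t_{i+1}]$. Then $D(z)\ge i^{5.98}-i^{5.55}$ and $|z-x_0|\le t_{i+1}$, so $z\in O_{i+1}$. Hence $N^X_{t_j}(z)=N^X_{t_{i+1}}(z)\le L_j^Q$. The other vertices off $B$ are covered by \eqref{launch}.

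\smallskip
\emph{Proof of (e).} Suppose that the walks agree with their copies up to a time $t$ in block $j$. During $[t_j,t]$ the walk $X$ stays within $j^{5.55}$ of $X_{t_j}$. The walk $Y$ stays either within $j^{5.55}$ of $Y_{t_j}$, or in $\{D\le2j^{5.7}\}$. By (b) and (c), the two paths are at distance at least $j^{5.6}/2$. So the counts that govern the next steps are the same as at time $t_j$.

The neighbors of $X_t$ lie in $O_j$. If $\tau^Y_j\le t<t_{j+1}$, the neighbors of $Y_t$ lie off $B$. By (d) the truncation has no effect at these vertices. Hence the walks agree with their copies for one more step.
\end{proof}

\subsubsection{The probability of success}

\begin{lemma}\label{success}
If $J$ is large enough, the attempt at radius $R$ succeeds with probability at least $c/R$, conditionally on the past at its beginning.
\end{lemma}

\begin{proof}
Condition on a successful launch. Let $\PP^*$ be the law obtained by conditioning further on $S^X$ never hitting $B$ after time $t_J$. This event has probability $h(x_0)\ge c/R$. So it suffices to show that the $\PP^*$-probability of failure tends to $0$ as $J\to\infty$, uniformly in $R$ and the past. The constants below do not depend on $J$.

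By Lemma \ref{srw}(i) we have $h(S^X_t)\le Ct\,h(x_0)$. Hence
\begin{equation}\label{density}
\PP^*(E)\le Ct\,\PP(E)\qquad(E\in\F_t,\ t\ge t_J).
\end{equation}
In particular, (E1) fails at $j$ with negligible $\PP^*$-probability.

For (E2), fix $j$ and $z$. By \eqref{nash}, the $\PP$-probability that block $i\ge j^{0.4}$ is marked, given $\F_{t_i}$, is at most
\[
CL_i^{\kappa q}\big(\rho_j^{2d}\,i^{-3/2}+i^{3d}\,i^{-11d/2}\big)\le i^{-1.4}.
\]
Whether block $i$ is marked is determined at time $t_{i+1}$. So the probability of at least $K/2$ marks is at most
\[
\Big(\sum_{i\ge j^{0.4}}i^{-1.4}\Big)^{K/2}\le(j^{-0.15})^{200d}=j^{-30d}.
\]
By a union bound over $z$ and \eqref{density}, (E2) fails at $j$ with $\PP^*$-probability at most $Cj^{12-17d}$.

For (E3), let $k\in\{J,2J,4J,\dots\}$. The walk $S^X$ reaches $\{D\ge k^{5.99}\}$ by time $t_k$, except with $\PP^*$-probability negligible in $k$. This follows from \eqref{launch} when $k=J$, and from Lemma \ref{srw}(iii) and \eqref{density} otherwise. By Lemma \ref{srw}(ii), it later enters $\{D\le2(2k)^{5.98}\}$ with $\PP^*$-probability at most $Ck^{-0.01}$. Outside these two events (E3) holds for all $k\le j\le2k$.

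Under $\PP^*$ the walk $S^Y$ is still simple. Since $t_j-t_{j^-}\asymp j^{11.9}$, condition (E4) fails at $j$ with negligible probability. Moreover $S^Y_{t_j}-S^Y_{t_{j^-}}$ is independent of $\F_{t_{j^-}}$ and $S^X$ together, and takes each value with probability at most $Cj^{-5.95d}$. So (E5) fails at $j$ with probability at most $Cj^{(5.6-5.95)d}\le Cj^{-1.05}$.

The sum of all these bounds tends to $0$ as $J\to\infty$.
\end{proof}

From now on $J$ is fixed, and constants may depend on it.

\subsubsection{The cost of failure}
Although $\sum1/R$ diverges, Lemma \ref{success} is not enough, because a failed attempt may use up many radii. Let $\Delta$ be the largest value of $D(X_t)$ or $D(Y_t)$ up to the time of failure. Put $\Delta=0$ if the attempt succeeds.

\begin{lemma}\label{cost}
Conditionally on the past at the beginning of the attempt, $\PP(\Delta\ge r)\le C/r$ for $1\le r\le R$.
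\end{lemma}

\begin{proof}
We may assume that $r$ is large compared with $t_J$. If $\Delta\ge r$, then the launch occurred, and there is $j$ such that $\Omega_j$ occurs and $\Omega_{j+1}$ does not. Note that $r\le\Delta\le t_{j+1}$. The probability that some block $j$ with $t_{j+1}\ge r$ has an irregular copy is at most $C/r$. So we may assume that both copies in block $j$ are regular.

We apply Lemma \ref{induction}, following $Y$ from the end of its last block that is not full. For $t_J\le t\le t_{j+1}$ this gives
\[
D(X_t)\le\max_{t_J\le s\le t_j}D(S^X_s)+3j^{5.7},\qquad
D(Y_t)\le2\max_{t_J\le s\le t_j}|S^Y_s|+3j^{5.7}.
\]
Let $\zeta$ be the minimum of $r^2$ and the number of steps after $t_J$ until $|S^Y|\ge r/4$. If $t_j-t_J<\zeta$, then $3j^{5.7}<r/2$, and $\Delta\ge r$ forces $S^X$ to reach $\{D\ge r/2\}$ by time $t_j$. Recall that $S^X$ avoids $B$ until $t_j$. Hence either $S^X$ reaches $\{D\ge r/2\}$ before $B$, or it avoids $B$ for $\zeta$ steps.

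By Lemma \ref{srw}(iv) and the independence of $S^X$ and $\zeta$, these events have total probability at most $C/r+C\,\EE\zeta^{-1/2}$. Doob's inequality gives $\PP(\zeta\le n)\le Cn/r^2$, and therefore $\EE\zeta^{-1/2}\le C/r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{separation}]
Make an attempt at a large deterministic radius $R_1$. If the attempt at $R_k$ fails with cost $\Delta_k$, make the next one at $R_{k+1}=R_k+\Delta_k+4$. It begins after the previous one has failed. Set
\[
\eta_k=\min\{1,\log\log R_{k+1}-\log\log R_k\}
\]
if attempt $k$ is made and fails, and $\eta_k=0$ otherwise. Condition on the past at the beginning of attempt $k$. By Lemma \ref{cost}, the conditional mean of $\eta_k$ is at most
\[
\PP(\Delta_k\ge R_k)+\frac{4+\EE(\Delta_k\wedge R_k)}{R_k\log R_k}\le\frac C{R_k}.
\]
By Lemma \ref{success} this is at most $C$ times the conditional probability of success. At most one attempt succeeds, so $\EE\sum_k\eta_k\le C$. If all attempts fail, then $R_k\to\infty$ and $\sum_k\eta_k=\infty$. Hence almost surely some attempt succeeds. (A similar borderline divergence underlies the existence of cutpoints for simple random walk \cite{JP}.)

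Apply Lemma \ref{induction} to the successful attempt. In block $j$ the original time $n$ is asymptotic to $j^{12}$, and $5.6/12>0.46$. So (e) gives the first claim. The second follows from (d) and (e), because the neighbors of $X$ lie in $O_j$, and $N^X$ no longer changes on the finite set $B$.
\end{proof}

\subsection{From separation to strong approximation}
We return to the original clock. Fix an integer $\ell\ge12$, put $s_j=j^\ell$, and write $n=s_{j+1}$. On $[s_j,s_{j+1}]$ define a copy of $W$. It starts at $W_{s_j}$, uses $(\xi^W,U^W)$, and moves in the environment
\[
a(z)=w_{\min\{N^{\bar W}_{s_j}(z),\lfloor(\log n)^{Q+1}\rfloor\}}.
\]
Let $\T^W_j$ be the $1$-neighborhood of $\{N^{\bar W}_{s_j}>1\}$. By Lemma \ref{regular} and Borel--Cantelli, the copies are $n$-regular for all large $j$. Their displacements are then at most $n^{1/2-1/(2\ell)+o(1)}$.

Suppose that, almost surely,
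\begin{equation}\label{far}
|X_t-Y_t|\ge t^{1/2-\delta}\text{ for all large $t$, where }\delta<1/(2\ell).
\end{equation}
Then for large $j$ the paths of the two copies are at distance more than $1$. By Lemma \ref{separation} the truncation does not affect the weights that the walks see. As in Lemma \ref{induction}(e), it follows step by step that the walks agree with their copies.

For $\ell=12$, Lemma \ref{separation} gives \eqref{far}, since $0.04<1/24$. By \eqref{crude}, $\nu_n(\T^W_j)\le Cn^{2/3}$. Summing (F4) over the blocks gives
\[
|W_t-S^W_t|\le t^{1/3+1/12+o(1)}.
\]
By Dvoretzky and Erd\H{o}s \cite{DE}, simple random walk in $d\ge3$ has norm $t^{1/2+o(1)}$ almost surely. This applies to $S^X_t-S^Y_t$, which has the law of a simple random walk observed at times $2t$. As $5/12<1/2$, we get $|X_t-Y_t|\ge t^{1/2-o(1)}$. So \eqref{far} holds for every $\ell$.

Now let $\ell$ be arbitrary. By (F3), up to time $s_j$ each walk visits at most $r^2n^{1/\ell+o(1)}$ vertices of any ball of radius $r\ge1$. Put $\beta=1/4$ if $d=3$, and $\beta=0$ if $d\ge4$. Then
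\[
\nu_n(\T^W_j)\le n^{1/\ell+o(1)}\sum_{t=0}^n(1+t)^{1-d/2}\le n^{2\beta+1/\ell+o(1)}.
\]
For large $j$, every contact in $[s_j,s_{j+1}]$ is a visit of some $W$ to $\T^W_j$. Sum (F4) and (F3) over the blocks, and let $\ell\to\infty$. Almost surely,
\begin{equation}\label{rate}
|W_t-S^W_t|\le t^{\beta+o(1)},\qquad I_t\le t^{2\beta+o(1)}.
\end{equation}
Transience follows from \eqref{rate} and \cite{DE}. The Brownian limit follows from \eqref{rate} and Donsker's theorem.

Let $d\ge5$ and $\eps=1/(4d)$. By \eqref{rate}, a contact at a large time $t$ implies $|S^W_t-S^{\bar W}_k|\le t^\eps$ for some $W$ and some $k\le t$. This event has probability at most $Ct^{1+\eps d-d/2}\le Ct^{-5/4}$. So there are finitely many contacts, and after the last one $W_t-S^W_t$ is constant.

Finally let $d\in\{3,4\}$. Two independent simple random walks, from any starting points, almost surely have ranges with infinite intersection \cite{ET,Law}. This holds simultaneously for all translates of $S^X$ and $S^Y$. If there were finitely many contacts, $X$ and $Y$ would eventually be such translates, and would share infinitely many vertices. Since $X_t\ne Y_t$ for large $t$, all but finitely many of these vertices are first reached by the two walks at different times. The time just before the later arrival is a contact time. This contradiction completes the proof of Theorem \ref{main}. \qed

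\section{Proof of Theorem \ref{line}}\label{proofline}

On $\Z$, the walk $X$ at time $k$ uses the conductances
\[
c_k(x)=\big(N^Y_k(x)N^Y_k(x+1)\big)^{-\alpha}
\]
on the edges $\{x,x+1\}$. They are nonincreasing in $k$.

\subsection{No splitting for $\alpha<1/2$}
We compare weighted numbers of jumps, in the spirit of \cite{Tar}. By symmetry it suffices to show, for each integer $b\ge1$, that the event
\[
E=\{X_k\ge-b\text{ and }Y_k\le b\text{ for all }k\}
\]
is null. All statements below hold almost surely on $E$.

Let $M_k$ be $1$ plus the total number of visits of both walks to $[-b-2,b+2]$ at times $1,\dots,k$. The steps of $X$ from sites $x\ge b+2$ are fair. So $M_k\to\infty$, and $\sum_k(M_k-M_{k-1})/M_k=\infty$. Hence for one of the walks, say $X$, and for some site $x\ge-b$,
\begin{equation}\label{diverge}
\sum_k1_{X_k=x}/M_k=\infty.
\end{equation}
For $y\ge-b-1$ put $r_k(y)=1/c_k(y)$ and $f_k(y)=r_k(y)/M_k$. Until the constraints in $E$ are violated, $1\le r_k(y)\le M_k^{2\alpha}$, and so $f_k(y)\le1$. Define
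\[
F^+(y)=\sum_kf_k(y)1_{X_k=y,\,X_{k+1}=y+1},\qquad
F^-(y)=\sum_kf_k(y)1_{X_k=y+1,\,X_{k+1}=y}.
\]
For $y\ge-b$, the terms of $F^+(y)$ and $F^-(y-1)$ are bounded and have the same conditional means. By the conditional Borel--Cantelli lemma, these two series diverge together.

The upward variation of $k\mapsto f_k(y)$ is at most
\[
\sum_k\frac{r_{k+1}(y)-r_k(y)}{r_{k+1}(y)^{1/(2\alpha)}}\le\int_1^\infty r^{-1/(2\alpha)}\,dr<\infty.
\]
So its total variation is finite. Crossings of an edge alternate in direction, and therefore $F^+(y)$ and $F^-(y)$ also diverge together.

By \eqref{diverge}, $F^+(x)+F^-(x-1)=\infty$. Moving left one edge at a time gives $F^-(-b-1)=\infty$. So $X$ visits $-b-1$, which is impossible on $E$. \qed

\subsection{Splitting for $\alpha_{m+1}<\alpha<\alpha_m$}
We find a stable profile for the growth exponents of the counts. Thresholds of a similar trigonometric form were found by Erschler, T\'oth and Werner \cite{ETW} for stuck walks, where the profile is that of the local times themselves.

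\subsubsection{The profile}
Define $\theta\in(0,\pi/2)$ by $\cos\theta=1/(2\alpha)$, and put $\mu=m+1/2$. The assumption on $\alpha$ gives $\theta\mu<\pi/2<\theta(\mu+1)<\pi$. For $j\in\Z$ let
\[
u_j=\frac1{1+2\alpha}\Big(1-(-1)^j\frac{\sin(\theta(\mu-j))}{\sin(\theta\mu)}\Big),\qquad v_j=\sin\frac{\pi j}{2m+1}.
\]
Both sequences are invariant under $j\mapsto2m+1-j$. With $\lambda=\alpha/\alpha_m<1$, direct calculation gives
\begin{equation}\label{profile}
\begin{gathered}
u_j=1-\alpha(u_{j-1}+u_{j+1}),\qquad0=u_0<u_2<\dots<u_{2m}<1,\\
\alpha(v_{j-1}+v_{j+1})=\lambda v_j\quad(1\le j\le2m).
\end{gathered}
\end{equation}
The inequality $u_{-1}<1$ is equivalent to $\cos\theta\,\sin(\theta(\mu+1))<\sin(\theta\mu)$. This in turn is equivalent to $\cos(\theta(\mu+1))<0$, which holds. Since $\alpha(u_{-1}+u_1)=1$, we obtain
\begin{equation}\label{barrier}
\alpha(1+u_1)>1.
\end{equation}

Fix a small $\eps>0$. Call a time $n$ \emph{good} if $X_1,\dots,X_n\ge1$,
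\begin{equation}\label{good}
\begin{gathered}
N^X_n(m+1)\ge n^{(1-\eps)/2},\\
n^{(u_{2x}-\eps v_{2x})/2}\le N^X_n(x)\le n^{(u_{2x}+\eps v_{2x})/2}\quad(1\le x\le m),
\end{gathered}
\end{equation}
and the reflected walk $m+1-Y$ satisfies the same conditions. At a good time $k$ we have $c_k(m+1)=1$, and by \eqref{profile}
\begin{equation}\label{cond}
k^{(u_{2x}-1-\lambda\eps v_{2x})/2}\le c_k(x)\le k^{(u_{2x}-1+\lambda\eps v_{2x})/2}\qquad(1\le x\le m).
\end{equation}
If $\eps$ is small enough, then $u_{2x}>\eps$ for $1\le x\le m$, and \eqref{profile} and \eqref{barrier} give $\delta>0$ such that at good times
\begin{equation}\label{steep}
c_k(0)\le k^{-1/2-\delta},\qquad c_k(y-1)\le k^{-\delta}c_k(y)\quad(1\le y\le m+1).
\end{equation}
Fix an integer $H\ge\max\{4/\delta,m+1\}$. Fix $\eta>0$ smaller than $\delta$, than $\eps/2$, and than $(1-\lambda)\eps v_{2x}/2$ for all $1\le x\le m$.

\subsubsection{The profile persists}
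Let $n_0$ be large. Prescribe the path of $X$ up to time $n_0$ as follows. It moves to the right, making $\lceil n_0^{u_{2x}/2}\rceil$ round trips on $\{x,x+1\}$ for $x=1,\dots,m$, and $\lceil\sqrt{n_0}\,\rceil$ round trips on $\{m+1,m+2\}$. It spends the remaining time on $\{m+2,m+3\}$. Prescribe the mirror image of these round trips for $Y$, after it has walked from $0$ to $m$.

This event has positive probability, and we condition on it. Then $N^X_{n_0}(x)\asymp n_0^{u_{2x}/2}$ for $1\le x\le m$ and $N^X_{n_0}(m+1)\ge\sqrt{n_0}$, and likewise for $Y$. So $n_0$ is good. Let $T$ be the first later time that is not good. We show that $\PP(T<\infty)\to0$ as $n_0\to\infty$.

An \emph{incursion} starts at a time $k>n_0$ with $X_{k-1}=m+2$ and $X_k=m+1$, and ends at the next visit to $m+2$. Consider one with $k<T$. During the next $H$ steps every count changes by a factor of at most $H+1$. So during these steps a left step from $y\in[1,m+1]$ has probability $\asymp c_k(y-1)/c_k(y)\le k^{-\delta}$. We sum over the finitely many paths of $H$ steps and obtain, conditionally on $\F_k$:
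\begin{itemize}
\item The walk stays in $[1,m+1]$ for $H$ steps with probability at most $Ck^{-2}$, because this takes at least $H/2$ left steps.
\item For $0\le x\le m$, the incursion reaches $x$ within $H$ steps with probability $\asymp c_k(x)$. Indeed, it must step left from each of $m+1,\dots,x+1$, and the direct path does only that.
\end{itemize}

Consider the incursions started before time $n\wedge T$. Let $e_n$ be their number, $V_n(x)$ the number of them that reach $x$ within $H$ steps, and $\Sigma_n(x)$ the sum of $c_k(x)$ over their starting times $k$. With probability tending to $1$ as $n_0\to\infty$, the following statements all hold.
\begin{enumerate}[(1)]
\item No incursion started before $T$ stays in $[1,m+1]$ for $H$ steps.
\item $e_n\le n^{1/2+\eta}$ for $n\ge n_0$, and $e_n\ge n^{1/2-\eta}$ for $2n_0\le n\le T$.
\item No incursion started before $T$ reaches $0$.
\item $c\Sigma_n(x)-2\log n\le V_n(x)\le C\Sigma_n(x)+2\log n$ for $n\ge n_0$ and $1\le x\le m$.
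\end{enumerate}
Statement (1) is a union bound. For (2), note that until time $T$ the steps of $X$ from $[m+2,\infty)$ are fair. So its stays there can be coupled with independent passage times of simple random walk, whose tails are $\asymp t^{-1/2}$. By a union bound over dyadic $n$, with high probability the first $\lfloor n^{1/2+\eta}\rfloor$ of them sum to more than $n$, and the first $\lceil n^{1/2-\eta}\rceil+1$ to at most $n/4$, for all $n\ge n_0$. Together with (1) this gives (2). For (3), count only the incursions allowed by the upper bound in (2). By \eqref{steep}, their conditional probabilities of reaching $0$ within $H$ steps sum to at most $Cn_0^{\eta-\delta}$. For (4), the exponential supermartingales of a sum of indicators show that each inequality fails at a given $n$ with probability at most $n^{-2}$.

Assume (1)--(4) and their analogues for $Y$, and suppose that $T<\infty$. By (3), $X_T\ge1$. Summing \eqref{cond} over dyadic intervals gives, for $1\le x\le m$,
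\[
N^X_T(x)\le N^X_{n_0}(x)+HV_T(x)\le CT^{(u_{2x}+\lambda\eps v_{2x})/2+\eta}.
\]
If $T<2n_0$, the lower bounds in \eqref{good} hold because of the initial counts. If $T\ge2n_0$, then $N^X_T(m+1)\ge e_T\ge T^{1/2-\eta}$. Also $\Sigma_T(x)\ge e_Tc_{T-1}(x)$ by monotonicity, so
\[
N^X_T(x)\ge V_T(x)-1\ge cT^{(u_{2x}-\lambda\eps v_{2x})/2-\eta}.
\]
By the choice of $\eta$, \eqref{good} holds at time $T$ if $n_0$ is large. The same is true for $Y$. So $T$ is good, a contradiction.

On $\{T=\infty\}$ the walk $X$ stays in $[1,\infty)$ and visits each of $1,\dots,m+1$ infinitely often. By (2) it also makes infinitely many simple random walk excursions in $[m+2,\infty)$, so it visits every site there infinitely often. The symmetric statement holds for $Y$. This proves Theorem \ref{line}. \qed

\section{Further problems}\label{further}

Our methods say nothing about the plane. There the two walks can be expected to revisit a small ball in an unbounded number of blocks, and the proof of Lemma \ref{induction}(d) breaks down.

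\begin{problem}
On $\Z^2$, are the walks recurrent, and do they have a Brownian limit for every $\alpha$?
\end{problem}

Theorem \ref{line} gives splitting only with positive probability, and it omits the values $1/2,\alpha_1,\alpha_2,\dots$.

\begin{problem}
On $\Z$, do the walks split the line almost surely for every $\alpha>1/2$? Are both walks recurrent for $\alpha\le1/2$?
\end{problem}

With three or more walks, two of them may interact closely outside the ball while a third tries to escape.

\begin{problem}
Does Theorem \ref{main} hold for any finite number of walks? Does it hold for exponentially decaying weights?
\end{problem}

\end{document}
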